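\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\sC}{\mathscr{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bT}{\mathbf{\Theta}}
\newcommand{\bL}{\mathbf{\Lambda}}
\newcommand{\KT}{\bK_{\bT}}
\newcommand{\rd}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}

\title{Quantum Master Equation and Quantum Gauge\\[4pt]
\large A Short Proof of Park's Theorem}
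\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of J.-S.~Park's theorem that an anomaly-free BV QFT
algebra has a solution $\bT$ of the refined quantum master equation in quantum
gauge, and hence a flat F-manifold structure on its cohomology. We define $\bT$
by one fixed-point equation, which has no solvability condition. The other
unknowns are obtained from a single coefficient of $e^{-\bT/\hbar}$.
The printed form of the gauge condition needs two corrections: one sign, and
the $\hbar$-dependence of one auxiliary homotopy. We prove the theorem with
these corrections and show by examples that it is false without either of them.
\end{abstract}

\section{Introduction}

The subject of this paper is the main theorem of the second of Park's papers
on algebraic principles of quantum field theory \cite[Theorem~3.1]{PII}. Let
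$(\sC[[\hbar]],\bK,\cdot\,)$ be an anomaly-free BV QFT algebra, and let
$t=\{t^\al\}$ be linear coordinates on its classical cohomology $H$. The
theorem solves the quantum master equation
\[
\hbar\,\rd_\be\rd_\ga\bT=\rd_\be\bT\cdot\rd_\ga\bT
-A_{\be\ga}{}^\si\rd_\si\bT-\bK\bL_{\be\ga}-(\bT,\bL_{\be\ga})_\hbar
\]
in such a way that
\begin{enumerate}
\item $\bT$ is a versal Maurer--Cartan element with a prescribed linear term;
\item $A_{\be\ga}{}^\si$ is independent of $\hbar$ and defines a commutative,
associative, unital, potential and homogeneous product;
\item the homotopy $\bL_{\be\ga}$ satisfies a further equation between
cochains, called the quantum gauge.
\end{enumerate}
The original proof carries eight properties through a simultaneous induction
on the word-length in $t$. It relies on two more inductions to control the
cohomology of the deformed differential.

Our proof starts from an automorphism $\bg$ of $\sC[[\hbar]]$ which conjugates
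$\bK$ to its classical limit $Q$. There is exactly one $\bT$ for which
\begin{equation}\label{intro}
\bg^{-1}e^{-\bT/\hbar}=1-\hbar^{-1}t^\al O_\al+\hbar^{-2}\Phi
+(\text{lower powers of }\hbar),
\end{equation}
where the $O_\al$ represent a basis of $H$ and $\Phi$ is not prescribed. Let
$\Psi(a)$ be the part of $\bg^{-1}(e^{-\bT/\hbar}a)$ with non-negative powers
of $\hbar$. The map $\Psi$ is invertible because it equals $\bg^{-1}$ at
$t=0$. It kills $\bK\bT+\frac12(\bT,\bT)_\hbar$, so this expression vanishes.
It turns the deformed differential into $Q$ and $\rd_\al\bT$ into $O_\al$.
Consequently the master equation and the quantum gauge each reduce to writing
a $Q$-cocycle as a combination of the $O_\al$ plus a coboundary.

Several ingredients are known. In cohomology, \eqref{intro} is Barannikov's
normalization of the semi-infinite period map \cite{Bar}, the counterpart of
Givental's $J$-function. Reading the product from the next coefficient is
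standard in that theory. Li--Li--Saito \cite{LLS} solve such a normalization
recursively to compute primitive forms, and Costello--Li \cite{CL} consider
the exponentials at the cochain level as a graph over the non-negative powers.
The existence of $\bg$ is the gauge Hodge condition of
Dotsenko--Shadrin--Vallette \cite[Theorem~2.1]{DSV}; see also \cite{Ter} and
\cite[Lemma~7.4]{CT}. Khoroshkin--Markarian--Shadrin \cite{KMS} showed, by
operadic methods and sums over trees, that such a trivialization makes a
differential BV algebra hypercommutative. Basalaev \cite{Bas} relates these
trivializations to primitive forms.

The shortest earlier route to the product that we know has three stages. One
proves that the Maurer--Cartan equation is unobstructed \cite{Ter,KKP}, shows
that the cohomology of the resulting family is a free module, and then
normalizes the period map; see \cite[Sect.~4]{Wen} for a recent account.
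This route gives identities in cohomology and does not address the quantum
gauge. Homotopies are constructed explicitly in Park's later generalization
\cite{P18} and in the algorithm of Park--Yoo \cite{PY} for Landau--Ginzburg
models, in both cases by recursions involving sums over set partitions.

What we add is to impose the normalization on the cochain $e^{-\bT/\hbar}$, in
the trivialization $\bg$, \emph{before} it is known to be closed, and to
derive everything else from $\Psi$. We then need no obstruction theory, no
freeness theorem, no change of coordinates and no combinatorics of trees or
partitions. The quantum gauge comes out of the computation that proves
associativity. No result of the works above is assumed in the proof.

Section~2 fixes the setting. Section~3 states the theorem and records two
corrections to the gauge condition as printed in \cite{PII}. Section~4 contains
the proof. Appendix~A shows that the corrections are unavoidable; it is not
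used elsewhere.

\section{Preliminary}

We work over a field $\Bbbk$ of characteristic zero. The $\mathbb Z$-grading is
called ghost number and is written $|a|$, with $|\hbar|=0$. Series are formed
separately in each ghost number. The Koszul sign rule and the summation
convention are in force.

\subsection{Anomaly-free BV QFT algebra}

\begin{definition}
A \emph{BV QFT algebra} is a unital graded commutative associative algebra
$\sC$ with a $\Bbbk[[\hbar]]$-linear operator $\bK=Q+\hbar K^{(1)}+\cdots$ of
ghost number $1$ on $\sC[[\hbar]]$, such that $\bK^2=0$, $\bK1=0$ and
\begin{equation}\label{bracket}
\bK(ab)=\bK a\cdot b+(-1)^{|a|}a\cdot\bK b-\hbar(-1)^{|a|}(a,b)_\hbar ,
\end{equation}
where each $(a,\ )_\hbar$ is a graded derivation of $\sC[[\hbar]]$.
\end{definition}

Let $H$ be the cohomology of $(\sC,Q)$, with a homogeneous basis $\{e_\al\}$
containing $e_0=[1]$, and put $|\al|=|e_\al|$. The algebra is
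\emph{anomaly-free} if there are elements
$\bO_\al=O_\al+\hbar O_\al^{(1)}+\cdots$ of $\sC[[\hbar]]^{|\al|}$ with
\begin{equation}\label{reps}
\bK\bO_\al=0,\qquad [O_\al]=e_\al,\qquad \bO_0=1 .
\end{equation}
This is the hypothesis $\boldsymbol\kappa=0$ of \cite[Sect.~3]{PII}, where
$\bO_\al=\mathbf f(e_\al)$. We fix any such elements. In \cite{PII} each $H^i$
is also assumed finite dimensional, which we shall not need.

\subsection{Formal families}

Let $t^\al$ be graded commuting variables of ghost number $-|\al|$. Write
$\rd_\al$ for the left derivative in $t^\al$, and
$\rd_{\bar\al}=(-1)^{|\al|}\rd_\al$. We use the algebras
\[
\sC[[t]]\ \subset\ V:=\sC[[t,\hbar]]\ \subset\ L:=\sC(\!(\hbar)\!)[[t]] .
\]
Their elements are arbitrary formal sums over the monomials in $t$. In $L$ the
order of the pole in $\hbar$ may depend on the monomial. Every sum over an
index below is finite on each monomial. The operators $Q$ and $\bK$ extend to
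$L$ by the sign rule, so that $\rd_\al Q=Q\rd_{\bar\al}$, and the bracket
extends by \eqref{bracket}.

For $\bT\in V^0$ vanishing at $t=0$, put
\[
E=e^{-\bT/\hbar}\in L,\qquad \bT_\al=\rd_\al\bT,\qquad
\KT=\bK+(\bT,\ )_\hbar,\qquad
\nabla_\al a=\bT_\al\, a-\hbar\,\rd_\al a .
\]
Both $\KT$ and $\nabla_\al$ preserve $V$. The following identities are standard.

\begin{lemma}\label{exp}
For $a\in V$,
\[
-\hbar\,\rd_\al(Ea)=E\,\nabla_\al a,\qquad
\bK(Ea)=\bK E\cdot a+E\,\KT a,\qquad
-\hbar\,\bK E=E\bigl(\bK\bT+\tfrac12(\bT,\bT)_\hbar\bigr).
\]
\end{lemma}

\begin{proof}
The first is the Leibniz rule. By \eqref{bracket},
$(b,a)_\hbar=(-1)^{|a|}(a,b)_\hbar$ for even $b$. Hence
$(\bT^n,a)_\hbar=n\bT^{n-1}(\bT,a)_\hbar$ and
\[
\bK(\bT^na)=\bK(\bT^n)\,a+\bT^n\bK a-\hbar\, n\bT^{n-1}(\bT,a)_\hbar .
\]
Taking $a=\bT$ gives, by induction,
$\bK(\bT^n)=n\bT^{n-1}\bK\bT-\hbar\binom n2\bT^{n-2}(\bT,\bT)_\hbar$.
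Divide these two formulas by $n!\,(-\hbar)^n$ and sum over $n$.
\end{proof}

\section{Statement of the Main Theorem}

We write
$Z_{[\al\be]\ga}=Z_{\al\be\ga}-(-1)^{|\al||\be|}Z_{\be\al\ga}$.
Given $\bT$, a tensor $A_{\be\ga}{}^\rho\in\Bbbk[[t]]$ and elements
$\bL_{\be\ga}\in V^{|\be|+|\ga|-1}$, set
\begin{equation}\label{Y}
\bY_{\al\be\ga}=(-1)^{|\al|}\nabla_\al\bL_{\be\ga}
+(-1)^{(|\al|+1)(|\be|+|\ga|+|\rho|)}A_{\be\ga}{}^\rho\bL_{\al\rho}.
\end{equation}

\begin{definition}\label{defgauge}
The family $\bL_{\be\ga}$ is in \emph{quantum gauge} if
$\bL_{\be\ga}=(-1)^{|\be||\ga|}\bL_{\ga\be}$, $\bL_{0\ga}=0$ and
\begin{equation}\label{gauge}
\bY_{[\al\be]\ga}=B_{\al\be\ga}{}^\rho\,\bT_\rho+\KT\bX_{\al\be\ga}
\end{equation}
for some $B_{\al\be\ga}{}^\rho\in\Bbbk[[t]]$ and
$\bX_{\al\be\ga}\in V^{|\al|+|\be|+|\ga|-2}$, each of which satisfies
\begin{equation}\label{sym}
\begin{gathered}
Z_{\al\be\ga}=-(-1)^{|\al||\be|}Z_{\be\al\ga},\qquad
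Z_{0\be\ga}=Z_{\al0\ga}=Z_{\al\be0}=0,\\
Z_{\al\be\ga}-(-1)^{|\be||\ga|}Z_{\al\ga\be}
+(-1)^{|\al|(|\be|+|\ga|)}Z_{\be\ga\al}=0 .
\end{gathered}
\end{equation}
\end{definition}

\begin{theorem}[Park]\label{main}
For every anomaly-free BV QFT algebra and every choice \eqref{reps}, there is a
tensor $A_{\be\ga}{}^\si\in\Bbbk[[t]]$ with the following properties.
\begin{itemize}
\item Graded symmetry:
$A_{\be\ga}{}^\si=(-1)^{|\be||\ga|}A_{\ga\be}{}^\si$ and
$\rd_\al A_{\be\ga}{}^\si=(-1)^{|\al||\be|}\rd_\be A_{\al\ga}{}^\si$.
\item Associativity: the $\Bbbk[[t]]$-bilinear product
$e_\be*e_\ga=A_{\be\ga}{}^\si e_\si$ on $H[[t]]$ is associative, that is,
\[
A_{\al\be}{}^\rho A_{\rho\ga}{}^\si
=(-1)^{|\al|(|\be|+|\ga|+|\rho|)}A_{\be\ga}{}^\rho A_{\al\rho}{}^\si .
\]
\item Identity: $A_{0\ga}{}^\si=\delta_\ga{}^\si$.
\item Homogeneity:
$|\rho|\,t^\rho\rd_\rho A_{\be\ga}{}^\si=(|\si|-|\be|-|\ga|)A_{\be\ga}{}^\si$.
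\end{itemize}
There is also an element $\bT\in V^0$, equal to $t^\al\bO_\al$ up to terms of
word-length at least two in $t$, which satisfies
\begin{enumerate}
\item the Maurer--Cartan equation $\bK\bT+\frac12(\bT,\bT)_\hbar=0$;
\item the quantum master equation
\begin{equation}\label{qme}
\hbar\,\rd_\be\rd_\ga\bT=\bT_\be\bT_\ga-A_{\be\ga}{}^\si\bT_\si-\KT\bL_{\be\ga}
\end{equation}
for some $\bL_{\be\ga}\in V^{|\be|+|\ga|-1}$ in quantum gauge, with
$\rd_0\bL_{\be\ga}=0$;
\item quantum unity, $\rd_0\bT=1$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{corrections}
The signs involving $|\be|+|\ga|+|\rho|$ are the Koszul signs for moving a
symbol past $A_{\be\ga}{}^\rho$, which \cite{PII} leaves implicit. Apart from
these, Definition~\ref{defgauge} differs from the printed condition
\cite[Definition~5.1, item~8]{PII} in two places.

(a) Equation \eqref{gauge} can be written
\[
\hbar\,\rd_{[\bar\al}\bL_{\be]\ga}
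=\bN_{\al\be\ga}-B_{\al\be\ga}{}^\rho\bT_\rho-\KT\bX_{\al\be\ga},
\]
where $\bN_{\al\be\ga}$ collects the terms of $\bY_{[\al\be]\ga}$ in which
$\bL$ is not differentiated. The lowest-order formula in the remark following
\cite[Example~3.2]{PII} has this sign. The general formula there and in
Definition~5.1 has $-\bN$ in place of $\bN$.

(b) The homotopy $\bX$ is placed there in $\sC[[t]]$, without $\hbar$. Our
$\bX$ is independent of $\hbar$ at $t=0$, and to all orders it is the image
of an element of $\sC[[t]]$ under the map $\Psi^{-1}$ below. The tensor $B$ is
independent of $\hbar$, as required in \cite{PII}.

By Proposition~\ref{counter}, the theorem is false with the sign $-\bN$, and
false with either sign if one demands $\bX\in\sC[[t]]$.
\end{remark}

\section{Proof of the Main Theorem}

\subsection{Definition of $\bT$}

Choose a graded complement $W$ of $\operatorname{Ker}Q$ in $\sC$. Then $Q$ is
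injective on $W$ and
\begin{equation}\label{split}
\sC=\operatorname{span}\{O_\al\}\oplus QW\oplus W .
\end{equation}
In particular, every $Q$-closed element of $\sC[[t]]$ is uniquely of the form
$c^\si O_\si+Qw$ with $c^\si\in\Bbbk[[t]]$ and $w\in W[[t]]$.

Define a $\Bbbk[[\hbar]]$-linear endomorphism $\bg$ of $\sC[[\hbar]]$ by
\[
\bg O_\al=\bO_\al,\qquad \bg\,Qw=\bK w,\qquad \bg w=w\qquad(w\in W).
\]
It is the identity modulo $\hbar$, hence invertible. It fixes $1$, and
$\bK\bg=\bg Q$ holds on each summand of \eqref{split}. Extend $\bg$ to $L$ and
define
\[
P:L\longrightarrow V,\qquad P(a)=[\bg^{-1}a]_+ ,
\]
where $[\ ]_+$ discards the negative powers of $\hbar$. The map $P$ is
$\Bbbk[[t]]$-linear, commutes with $\rd_\al$, and equals $\bg^{-1}$ on $V$.
Moreover
\begin{equation}\label{P}
P\bK=QP,\qquad P(\hbar a)-\hbar P(a)\in\sC[[t]] .
\end{equation}
The first relation holds because $Q$ commutes with $[\ ]_+$. The difference in
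the second is the coefficient of $\hbar^{-1}$ in $\bg^{-1}a$.

We define $\bT\in V^0$, vanishing at $t=0$, by
\begin{equation}\label{fix}
\bT=t^\al\bO_\al-\bg P\sum_{n\geq2}\frac{\bT^n}{n!\,(-\hbar)^{n-1}} .
\end{equation}
The part of word-length $k$ on the right involves only the parts of $\bT$ of
word-length less than $k$. So there is a unique solution, and its linear term
is $t^\al\bO_\al$. Applying $\bg^{-1}$ turns \eqref{fix} into
$P(\hbar-\hbar E)=t^\al O_\al$. In other words,
\begin{equation}\label{J}
\bg^{-1}E=1-\hbar^{-1}t^\al O_\al+\hbar^{-2}\Phi+(\text{lower powers of }\hbar)
\end{equation}
for some $\Phi\in\sC[[t]]^0$.

\subsection{The Maurer--Cartan equation and quantum unity}

Define $\Psi:V\to V$ by $\Psi(a)=P(Ea)$. We write $a\equiv b$ if
$a-b\in\sC[[t]]$.

\begin{lemma}\label{key}
The map $\Psi$ is a $\Bbbk[[t]]$-linear bijection of ghost number $0$, and
\begin{enumerate}
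\item[(1)] $\Psi(1)=1$, \ $\Psi(\bT_\ga)=O_\ga$ \ and \
$\Psi(\nabla_\be\bT_\ga)=\rd_\be\rd_\ga\Phi$;
\item[(2)] $\bK\bT+\frac12(\bT,\bT)_\hbar=0$, \ $\Psi\KT=Q\Psi$ \ and \ $Q\Phi=0$;
\item[(3)] $\Psi(\hbar a)\equiv\hbar\Psi(a)$ \ and \
$\Psi(\nabla_\al a)\equiv-\hbar\,\rd_\al\Psi(a)$ \ for $a\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\bg\Psi-1$ sends $a$ to $\bg P((E-1)a)$, so it raises the
word-length in $t$. Hence $\bg\Psi$ is inverted by a geometric series.

(1) By Lemma~\ref{exp}, the three left-hand sides are $P(E)$,
$P(-\hbar\,\rd_\ga E)$ and $P(\hbar^2\rd_\be\rd_\ga E)$. Their values are read
from \eqref{J}.

(2) By Lemma~\ref{exp}, \eqref{P} and \eqref{J},
\[
\Psi\bigl(\bK\bT+\tfrac12(\bT,\bT)_\hbar\bigr)
=P\bK(-\hbar E)=QP(-\hbar E)=Q(t^\al O_\al-\hbar)=0 .
\]
Since $\Psi$ is injective, the Maurer--Cartan equation holds, and so
$\bK E=0$. Therefore $E\,\KT a=\bK(Ea)$, and applying $P$ gives
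$\Psi\KT=Q\Psi$. Also $Q\bg^{-1}E=\bg^{-1}\bK E=0$, so $Q\Phi=0$.

(3) Apply the second relation of \eqref{P} to $Ea$ and to $-\rd_\al(Ea)$.
\end{proof}

Quantum unity follows at once: $\Psi(\bT_0)=O_0=1=\Psi(1)$, so $\bT_0=1$.

\subsection{The quantum master equation}

Since $Q\Phi=0$, we can write $\Phi=\Phi^\si O_\si+Q\phi$ with
$\Phi^\si\in\Bbbk[[t]]$ and $\phi\in W[[t]]^{-1}$. Define
\begin{equation}\label{AL}
A_{\be\ga}{}^\si=\rd_\be\rd_\ga\Phi^\si,\qquad
\bL_{\be\ga}=\Psi^{-1}\bigl(\rd_{\bar\be}\rd_{\bar\ga}\phi\bigr).
\end{equation}
Then
\begin{equation}\label{ddPhi}
\rd_\be\rd_\ga\Phi=A_{\be\ga}{}^\si O_\si+Q\,\rd_{\bar\be}\rd_{\bar\ga}\phi .
\end{equation}
Apply $\Psi^{-1}$ and use Lemma~\ref{key}(1),(2). The result is
\begin{equation}\label{qme2}
\nabla_\be\bT_\ga=A_{\be\ga}{}^\si\bT_\si+\KT\bL_{\be\ga},
\end{equation}
which is the quantum master equation \eqref{qme}.

Both symmetries of $A$, and the symmetry of $\bL$, are immediate from
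\eqref{AL}. Homogeneity holds because $A_{\be\ga}{}^\si$ has ghost number
$|\be|+|\ga|-|\si|$, while $|\rho|\,t^\rho\rd_\rho$ multiplies each monomial by
minus its ghost number. Finally, $\bT_0=1$ gives $\nabla_0\bT_\ga=\bT_\ga$, so
$\rd_0\rd_\ga\Phi=O_\ga$ by Lemma~\ref{key}(1). The decomposition
\eqref{ddPhi} is unique, so $A_{0\ga}{}^\si=\delta_\ga{}^\si$ and
$\bL_{0\ga}=0$.

\subsection{Associativity and the quantum gauge}

By \eqref{Y}, \eqref{AL} and Lemma~\ref{key}(3),
\[
\Psi(\bY_{\al\be\ga})\equiv-\hbar\,\rd_{\bar\al}\rd_{\bar\be}\rd_{\bar\ga}\phi .
\]
The right side is graded symmetric in $\al,\be$. Hence
\begin{equation}\label{y}
y_{\al\be\ga}:=\Psi(\bY_{[\al\be]\ga})\ \text{ lies in }\ \sC[[t]] .
\end{equation}

The operators $\nabla_\al$ and $\KT$ are the conjugates of $-\hbar\,\rd_\al$
and $\bK$ by $E$, so they all commute in the graded sense. Apply $\nabla_\al$
to \eqref{qme2} and use \eqref{qme2} again on $\nabla_\al\bT_\si$. This gives
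\[
\nabla_\al\nabla_\be\bT_\ga
=\bigl(S_{\al\be\ga}{}^\si-\hbar\,\rd_\al A_{\be\ga}{}^\si\bigr)\bT_\si
+\KT\bY_{\al\be\ga},
\]
where
$S_{\al\be\ga}{}^\si=(-1)^{|\al|(|\be|+|\ga|+|\rho|)}
A_{\be\ga}{}^\rho A_{\al\rho}{}^\si$
are the components of $e_\al*(e_\be*e_\ga)$. Antisymmetrizing in $\al,\be$
removes the left side and the term $\rd_\al A_{\be\ga}{}^\si$. After applying
$\Psi$ we are left with
\[
0=S_{[\al\be]\ga}{}^\si\,O_\si+Q\,y_{\al\be\ga}.
\]
By \eqref{split}, the two terms vanish separately.

The vanishing of the first says that $e_\al*(e_\be*e_\ga)$ is graded symmetric
in $\al,\be$, and therefore in all three indices. For a graded commutative
product this is associativity.

The vanishing of the second, with \eqref{y}, gives a unique decomposition
\[
y_{\al\be\ga}=B_{\al\be\ga}{}^\rho O_\rho+Qx_{\al\be\ga},\qquad
B_{\al\be\ga}{}^\rho\in\Bbbk[[t]],\quad x_{\al\be\ga}\in W[[t]] .
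\]
Applying $\Psi^{-1}$ yields the gauge equation \eqref{gauge} with
$\bX_{\al\be\ga}=\Psi^{-1}(x_{\al\be\ga})$. At $t=0$ the map $\Psi^{-1}$ is
$\bg$, which fixes $W$, so $\bX$ is independent of $\hbar$ there.

It remains to check \eqref{sym}. Since $B$ and $\bX$ are obtained from
$\bY_{[\al\be]\ga}$ by linear maps that do not depend on $\al,\be,\ga$, it is
enough to do so for $Z_{\al\be\ga}=\bY_{[\al\be]\ga}$. Antisymmetry is clear.
In the three-term relation the six terms cancel in pairs, because
$\bY_{\al\be\ga}$ is graded symmetric in $\be,\ga$. From $\bT_0=1$,
$A_{0\ga}{}^\si=\delta_\ga{}^\si$ and $\bL_{0\ga}=0$ we get
\[
\bY_{\al\be0}=\bY_{\al0\be}=\bL_{\al\be},\qquad
\bY_{0\be\ga}=\bL_{\be\ga}-\hbar\,\rd_0\bL_{\be\ga}.
\]
Thus $\bY_{[\al\be]0}=0$ and $\bY_{[0\be]\ga}=-\hbar\,\rd_0\bL_{\be\ga}$. By
\eqref{y} and Lemma~\ref{key}(3), the element $\hbar\Psi(\rd_0\bL_{\be\ga})$
lies in $\sC[[t]]\cap\hbar V=0$. Hence $\rd_0\bL_{\be\ga}=0$ and
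$\bY_{[0\be]\ga}=0$. This completes the proof of Theorem~\ref{main}.\qed

\begin{example}
Write $O_\al O_\be=m_{\al\be}{}^\ga O_\ga+Q\lambda_{\al\be}$ with
$\lambda_{\al\be}\in W$. By \eqref{fix}, the coefficient
$\bO_{\al\be}=\rd_\al\rd_\be\bT|_{t=0}$ equals $\bg P(\hbar^{-1}\bO_\al\bO_\be)$.
Therefore
\[
\hbar\,\bO_{\al\be}=\bO_\al\bO_\be-\bg(O_\al O_\be)
=\bO_\al\bO_\be-m_{\al\be}{}^\ga\bO_\ga-\bK\lambda_{\al\be},
\]
which is the lowest-order solution of \cite[Example~3.1]{PII}.
\end{example}

\appendix
\section{Appendix}

Here we show that both changes listed in Remark~\ref{corrections} are forced.

\begin{proposition}\label{counter}
For each of the following variants of Definition~\ref{defgauge} there is a
finite-dimensional anomaly-free BV QFT algebra for which Theorem~\ref{main}
fails, for every choice of the $\bO_\al$:
\begin{enumerate}
\item[(a)] $\bN$ is replaced by $-\bN$;
\item[(b)] $\bX_{\al\be\ga}$ is required to lie in $\sC[[t]]$, with either
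sign of $\bN$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The algebras.} Let $n=1$ for (a) and $n=2$ for (b). Let
$\sC=\Bbbk1\oplus\Bbbk\xi\oplus M$, where $M$ has the basis
$z_0,\dots,z_n,\ \xi z_0,\dots,\xi z_n,\ v,\ w$ and
\[
|\xi|=3,\qquad |z_i|=4+2i,\qquad |v|=7+2n,\qquad |w|=8+2n .
\]
The product is given by the notation and by $\xi^2=\xi v=\xi w=0$,
$M\cdot M=0$. Put
\[
\bK z_i=\xi z_{i-1}\quad(1\le i\le n),\qquad
\bK(\xi z_n)=\hbar^2w,\qquad \bK v=w,
\]
and let $\bK$ kill the other basis elements. Then $\bK^2=0$. The operator $Q$
is a derivation, since $Q\xi=0$, $QM\subset M$ and $Q(\xi M)=\xi\,QM=0$.

The bracket is a derivation provided that the triple graded commutators
$[[[\bK,a],b],c]$ with multiplication operators vanish. These are graded
symmetric in $a,b,c$. They vanish if one entry is $1$. They vanish if two
entries are $\xi$, because $\xi^2=0$. They vanish if two entries lie in $M$,
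because $\bK$ takes values in $M[[\hbar]]$ and $M\cdot M=0$. So we have a BV
QFT algebra. It is anomaly-free: the $\bK$-cocycles $1$, $\xi$, $z_0$ and
$\xi z_n-\hbar^2v$, of ghost numbers $0,3,4,7+2n$, reduce to a basis of $H$.

\emph{Restriction to a line.} Suppose that a solution exists. Let $e_1=[\xi]$,
$e_2=[z_0]$ and $\tau=t^1$, so that $|\tau|=-3$ and $\tau^2=0$. In all
equations we set the other coordinates to zero. Ghost numbers force
\[
\bT=\tau u\,\xi,\qquad A_{12}{}^\rho=0,\qquad \bL_{12}=p\,z_1+\tau\lambda,
\]
with $u\in1+\hbar\Bbbk[[\hbar]]$, $p\in\Bbbk[[\hbar]]$ and
$\lambda\in\sC[[\hbar]]^9$. Equation \eqref{qme} at $t=\hbar=0$ gives $p(0)=1$.
The gauge equation for $(\al,\be,\ga)=(1,1,2)$ reads
\begin{equation}\label{line}
2(\hbar\,\rd_\tau\mp u\xi)\bL_{12}=B_{112}{}^\rho\bT_\rho+\KT\bX_{112}.
\end{equation}
The upper sign belongs to $\bN$ and the lower sign to $-\bN$.

(a) The right side of \eqref{line} is $\KT$-closed by the Maurer--Cartan
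equation. So is $(u\xi-\hbar\,\rd_\tau)\bL_{12}=\nabla_1\bL_{12}$, because
$\KT\bL_{12}=\nabla_1\bT_2$ and $\nabla_1^2=0$. With the lower sign it follows
that $\KT(u\xi\bL_{12})=0$. At $\tau=0$ this says $up\,\hbar^2w=0$, which is
false.

(b) Now $\lambda=q\,\xi z_1$ with $q\in\Bbbk[[\hbar]]$, and
$B_{112}{}^\rho=0$ because $H^9=H^{12}=0$. If $\bX_{112}$ is independent of
$\hbar$, then $\bX_{112}=c\,z_2+\tau(a\,\xi z_2+b\,v)$ with $a,b,c\in\Bbbk$. By
\eqref{bracket}, $(\xi,z_2)_\hbar=\hbar w$. So \eqref{line} becomes
\[
2(\hbar q\mp up)\,\xi z_1=c\,\xi z_1+\tau\,(\hbar uc-\hbar^2a-b)\,w .
\]
The coefficient of $\xi z_1$ at $\hbar=0$ gives $c=\mp2$. The coefficient of
$\hbar\,\tau w$ gives $c=0$, a contradiction.
\end{proof}

\end{document}
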